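\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Primes plus polynomial values]{Primes plus polynomial values:\\ a Marstrand theorem for all large integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $k\ge2$ and almost every real polynomial $P$ of degree $k$ with positive leading coefficient, every sufficiently large integer is of the form $p+\lfloor P(n)\rfloor$ with $p$ prime, and has the expected number of such representations. For the existence of a representation, the primes can be replaced by any evenly spread set of dimension close to one. For large $k$ it suffices that the dimensions of the two summands add up to more than $1+O(k^{-2})$, while a sum of at least $1$ is necessary. We also prove that, for almost every $\la>0$, only $O(x^\ve)$ positive integers up to $x$ are not of the form $p+\lfloor\la n^2\rfloor$.
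\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove a theorem of Marstrand type whose conclusion is that an arithmetic sum contains \emph{all} large integers.

Marstrand's projection theorem \cite{Ma} implies that if the dimensions of two Borel sets $K_1,K_2\subset\R$ add up to more than one, then $K_1+\la K_2$ has positive measure for almost every $\la$. Lima and Moreira \cite{LM} found a discrete counterpart. If $E,F\subset\Z$ are regular and compatible, and their counting dimensions add up to more than one, then $E+\lfloor\la F\rfloor$ has positive upper Banach density for almost every $\la$. Their main examples are sets of polynomial values. Glasscock \cite{Gl} extended the theory to $\Z^d$ and to the mass dimension.

For arithmetic sets one wants much more than positive density. The model problem is the conjecture of Hardy and Littlewood \cite{HL} that every large integer is either a square or the sum of a prime and a square. Davenport and Heilbronn \cite{DH} proved that almost all integers are the sum of a prime and a $k$-th power, and the number of exceptions up to $x$ is known to be $O(x^{1-c_k})$, see \cite{BPP,Za}. For exceptional sets in problems with real coefficients, see \cite{PW}.

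Random coefficients do not by themselves remove the difficulty. A Marstrand argument is a variance estimate. If an integer of size $x$ has about $M$ expected representations, such an estimate shows that it is missed with probability at most about $1/M$. Ruling out all exceptions in this way requires $M>x$, that is, total dimension larger than two. The same threshold appears in the theorem of Peres and Schlag \cite{PSch} on projections with interior points, and in that of Br\"udern and Dietmann \cite{BD} on random diagonal inequalities. Primes and the values of a polynomial of degree $k$ have total dimension only $1+\frac1k$. Our first result shows that there are nevertheless only finitely many exceptions.

A statement holds for \emph{almost every polynomial of degree $k$} if it holds for $P(x)=\la_kx^k+\dots+\la_1x+\la_0$, for Lebesgue almost every $(\la_1,\dots,\la_k)$ with $\la_k>0$ and for every $\la_0\in\R$.

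\begin{theorem}\label{thm primes}
Let $k\ge2$. For almost every polynomial $P$ of degree $k$, every sufficiently large integer $u$ can be written as
$$u=p+\lfloor P(n)\rfloor,\qquad p\text{ prime},\ n\in\N.$$
The number of representations is $(1+o(1))(u/\la_k)^{1/k}/\log u$.
\end{theorem}

As far as we know, this was open for every $k\ge2$. It differs from metric theorems on primes such as that of Li and Pan \cite{LP}, where the shift is fixed before the null set of coefficients is discarded. Here a single null set serves all $u$.

The only property of the primes that we use is their distribution in fairly long intervals. Given $\beta\ge0$ and $0<\sigma<1$, call $E\subset\N$ \emph{$(\beta,\sigma)$-spread} if
$$|E\cap(x,x+x^{1-\sigma}]|\gtrsim x^{1-\sigma-\beta}\quad\text{for all large }x.$$
Such a set has counting dimension at least $1-\beta$. Nothing is assumed about its distribution in residue classes or about its Fourier transform. The main result is the following.

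\begin{theorem}\label{thm main}
Let $k\ge2$, let $E$ be $(\beta,\sigma)$-spread, and let $\gamma\ge0$ satisfy $\beta+\gamma<\sigma/(3k^3)$. For almost every polynomial $P$ of degree $k$, the set $E+P(\N)$ meets $[t,t+t^{-\gamma})$ for all large real $t$. In particular, $E+\lfloor P(\N)\rfloor$ contains all large integers.
\end{theorem}

When the degree is large, the variable $n$ may be restricted as well, and the hypothesis on the dimensions approaches Marstrand's.

\begin{theorem}\label{thm sharp}
Let $E$ be $(\beta,\sigma)$-spread, let $A\subset\N$ satisfy $|A\cap(x,2x]|\gtrsim x^\alpha$ for large $x$, and let $\gamma\ge0$. Suppose that $k\sigma>10$ and
$$(1-\beta)+\frac\alpha k>1+\gamma+\frac{8}{k(k\sigma-2)}.$$
For almost every polynomial $P$ of degree $k$, the set $E+P(A)$ meets $[t,t+t^{-\gamma})$ for all large real $t$.
\end{theorem}

The left side cannot be allowed to drop below $1+\gamma$, see \S\ref{sec examples}. Our last result concerns a single dilation parameter, which is the setting of \cite{LM}.

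\begin{theorem}\label{thm dilation}
\begin{enumerate}[(a)]
\item Let $1<\theta<2$, and let $E$ be $(\beta,\sigma)$-spread with $\beta<\frac1{12}\min\{\sigma,2-\theta\}$. For almost every $\la>0$, every large integer is of the form $m+\lfloor\la n^\theta\rfloor$ with $m\in E$, $n\in\N$.
\item Let $E$ be $(\beta,\sigma)$-spread for a fixed $\sigma$ and all $\beta>0$, e.g.\ the primes. For almost every $\la>0$ and every $\ve>0$, only $O(x^\ve)$ positive integers up to $x$ are not of the form $m+\lfloor\la n^2\rfloor$ with $m\in E$, $n\in\N$.
\end{enumerate}
\end{theorem}

Here is the idea when $k=2$. Call a polynomial bad if its values on $(V,2V]$ meet $E$ with the wrong frequency. Up to bounded errors in these values, there are about $V^6$ quadratic polynomials of size $V^2$. Decoupling shows that at most about $V^3$ of them are bad. This is not enough, because there are also about $V^3$ choices of bounded $(\la_1,\la_2)$, and each could have its own bad polynomial $u-P(n)$. But if $u-P(n)$ is bad, then so is $u-P(n+h)$, on a shifted range, for about $V$ integers $h$. Hence only a proportion of about $1/V$ of the pairs $(\la_1,\la_2)$ admit a bad $u$.

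The proof rests on the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. We need a version for nonlinear families and sparse sets. We derive it by combining the iteration of Pramanik and Seeger \cite{PS}, the treatment of variable coefficients by Beltran, Hickman and Sogge \cite{BHS}, and the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}. Gan, Guo and Wang \cite{GGW} used decoupling in a related way to prove restricted projection theorems. Multiplying a large value by translating the variable goes back to Vinogradov, and Wooley \cite{Wo} used it to bound Weyl sums for almost all values of some coefficients, uniformly in the others.

Notation and the decoupling theorem are in \S\ref{sec prelim}, and examples are in \S\ref{sec examples}. The analytic inequality is established in \S\ref{sec families}. The four theorems are proved in \S\ref{sec proofs}, and \S\ref{sec final} lists what remains open.

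\section{Preliminaries}\label{sec prelim}

\subsection{General notation}

We write $|S|$ for cardinality, $\vol$ for Lebesgue measure, and $e(x)=e^{2\pi ix}$. Both $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$ may depend on the fixed data but not on the large parameters. If $\Delta$ is a box, $2\Delta$ is the concentric box with sides twice as long. For a function $\phi$ on $\R$ and $X>0$, let $\phi_X(x)=X\phi(Xx)$.

Fix an even real Schwartz function $\chi$ such that $\widehat\chi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\kappa(x)=(1+x^2)^{-1}$, and note that
\begin{equation}\label{peetre}
\kappa(x+y)\le2(1+y^2)\kappa(x).
\end{equation}

\subsection{Spread sets}\label{sub spread}

Let $E$ be $(\beta,\sigma)$-spread. Take $x_0$ large and $x_{i+1}=x_i+x_i^{1-\sigma}$. Define
$$w(m)=\frac{x_{i+1}-x_i}{|E\cap(x_i,x_{i+1}]|}\quad\text{for }m\in E\cap(x_i,x_{i+1}],$$
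and $w(m)=0$ for all other integers. The weight $w$ is supported on $E$, and
\begin{equation}\label{weight}
0\le w(m)\lesssim m^\beta,\qquad\sum_{m\le x}w(m)=x+O(1+x^{1-\sigma})\qquad(m\in\N,\ x\ge0).
\end{equation}

\subsection{Decoupling}

Let $d\ge2$. Throughout the paper,
$$q=d(d+1),\qquad\Gamma(y)=(y,y^2,\dots,y^d).$$
We use \cite[Theorem 1.2]{BDG} in its standard formulation in terms of Fourier supports, see also \cite{GLYZ}.

\begin{theorem}[Bourgain--Demeter--Guth]\label{thm BDG}
Let $h_1,\dots,h_K$ be Schwartz functions on $\R^d$ such that $\widehat{h_l}$ is supported within distance $K^{-d}$ of $\Gamma([\frac{l-1}K,\frac lK])$. For every $\ve>0$,
$$\Big\|\sum_lh_l\Big\|_q\lesssim_{d,\ve}K^\ve\Big(\sum_l\|h_l\|_q^2\Big)^{1/2}.$$
\end{theorem}

Here is a local version that allows slowly varying amplitudes.

\begin{lemma}\label{lemma local}
Let $T=K^{d+1}$ and $\square=[-T,T]^d$. For $1\le l\le K$, let $h_l$ be an integral, against a complex measure of total variation $K^{O(1)}$, of functions $a(v)e(v\cdot\Gamma(y))$ with $y\in[\frac{l-1}K,\frac lK]$. Suppose that, for each $i\ge0$, the derivatives of order $i$ of the amplitudes $a$ are uniformly $O_i(T^{-i})$ on $2\square$. Then
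$$\int_\square\Big|\sum_lh_l\Big|^q\lesssim K^\ve\Big(\sum_l\|h_l\|_{L^q(2\square)}^2\Big)^{q/2}+1.$$
\end{lemma}

\begin{proof}
Multiply by a smooth cutoff $\psi(v/T)$ that equals $1$ on $\square$ and is supported in the interior of $2\square$. Each amplitude becomes $\tilde a(v/T)$, with $\tilde a$ in a bounded subset of $C_c^\infty$. Smoothly truncate the Fourier transform of $\tilde a$ to the ball of radius $K$. This changes $\psi(v/T)h_l(v)$ by $O_C(K^{-C})$ in $L^q$, for every $C$. Because $K/T=K^{-d}$, Theorem \ref{thm BDG} applies to the truncated functions.
\end{proof}

\section{Examples}\label{sec examples}

\noindent{\bf Example 1.} By Huxley's theorem \cite{Hu}, the interval $(x,x+x^{3/5}]$ contains $(1+o(1))x^{3/5}/\log x$ primes. Thus the primes are $(\beta,\frac25)$-spread for every $\beta>0$, and the weight of \S\ref{sub spread} is $w(p)=(1+o(1))\log p$.

Take both $E$ and $A$ to be the primes in Theorem \ref{thm sharp}. For $k\ge26$ and almost every $P$ of degree $k$, every large integer is then $p+\lfloor P(p')\rfloor$ with $p,p'$ prime. Moreover, the gaps near $t$ between the numbers $p+P(p')$ are $O(t^{-\gamma})$ for every $\gamma<\frac1k-\frac{20}{k(k-5)}$. By counting, no exponent above $\frac1k$ is possible.\\

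\noindent{\bf Example 2.} A set whose gaps near $x$ are $O(x^\beta)$, where $\beta<1$, is $(\beta,\sigma)$-spread for every $\sigma<1-\beta$. This applies to $E=\{\lfloor n^{1/(1-\beta)}\rfloor:n\in\N\}$. With $A=\{\lfloor n^{1/\alpha}\rfloor:n\in\N\}$, the set $E+P(A)$ has $O(x^{1-\beta+\alpha/k})$ elements up to $x$. So the conclusion of Theorem \ref{thm sharp} fails for every $P$ when $1-\beta+\alpha/k<1+\gamma$.\\

\noindent{\bf Example 3.} The null set in Theorem \ref{thm main} must depend on $E$. Given $P$ of degree $k\ge2$ with $\la_k>0$, let $u_i=\lfloor P(n_i)\rfloor-1$, and obtain $E$ by removing from $\N$ the finite sets $\N\cap(u_i-\lfloor P(\N)\rfloor)$. If $n_i$ grows fast enough, the $i$-th removed set lies in $(u_{i-1}^2,\infty)$. Each removed set has $O(\ell^{1/k})$ elements in any interval of length $\ell\ge1$. Thus $E$ is $(0,\frac12)$-spread, but no $u_i$ belongs to $E+\lfloor P(\N)\rfloor$.

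\section{Nondegenerate families}\label{sec families}

\begin{definition}
A smooth real function $\Phi(c,s)$, where $c=(c_0,\dots,c_d)$ ranges over a box and $s\in[\frac12,2]$, is \emph{nondegenerate} on that box if its derivatives of each order $i\ge1$ are $O_i(1)$ and
$$\big|\det(\partial_s^i\partial_{c_l}\Phi)_{0\le i,l\le d}\big|\gtrsim1.$$
\end{definition}

Fix $\ve>0$ and let $R$ be large. Let $S\subset[\frac12,2]$ have at most $R^{O(1)}$ elements. Let $f,g$ be continuous functions on $\R$ such that
\begin{enumerate}[(i)]
\item $\widehat f$ is supported in $\{1\le|\xi|\le4\}$ and $\|\widehat f\|_1\le R^{O(1)}$;
\item $g\ge1$, $|f|^2\lesssim g$, and $g(x+y)\lesssim(1+R^{-2\ve}y^2)g(x)$ for all $x,y$.
\end{enumerate}
For $I\subset\R$, define
$$F_I(c)=\sum_{s\in S\cap I}f(R\Phi(c,s)),\quad G_I(c)=\sum_{s\in S\cap I}g(R\Phi(c,s)),\quad Q_I=\frac{|F_I|^q}{G_I^{q/2-1}},$$
with $Q_I=0$ if $S\cap I$ is empty. Let $Q^*$ be the maximum of $Q_I$ over all intervals $I$.

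\begin{proposition}\label{prop main}
Let $\Delta\subset\R^{d+1}$ be a cube of side $r\le1$, and let $\Phi$ be nondegenerate on $2\Delta$. If every interval of length $(rR)^{-1/d}$ contains at most $W$ points of $S$, then
$$\int_\Delta Q^*\lesssim R^{C\ve}\,W^{q/2}\int_{2\Delta}G_S,$$
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Let $K=\lfloor R^{\ve/(d+1)}\rfloor$ and $T=K^{d+1}\le R^\ve$. We may lose factors $T^{O_d(1)}$.\\

\noindent{\bf Part 1.} Reductions. Subdividing $\Delta$, we may assume that $r$ is smaller than a suitable constant. If $I$ is the disjoint union of $I_1,\dots,I_J$, then $G_I\ge G_{I_l}$ for each $l$, and so
\begin{equation}\label{crude}
Q_I\le J^q\sum_lQ_{I_l}.
\end{equation}
Number the points of $S$ in increasing order and form dyadic blocks of indices. Each set $S\cap I$, with $I$ an interval, is a disjoint union of $O(\log R)$ blocks, and each point lies in $O(\log R)$ blocks. By \eqref{crude}, it suffices to prove the estimate with $Q_S$ in place of $Q^*$, and then to sum it over the blocks.

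Next, apply to $\widehat f$ a smooth partition of unity at scale $1/T$. This splits $f$ into $O(T)$ functions $f*\psi$ with $|\psi(y)|\lesssim T^{-1}(1+|y|/T)^{-3}$. By (ii), $|f*\psi|^2\lesssim g$. So we may assume that $\widehat f$ is supported within distance $1/T$ of a point $\xi_0$ with $1\le|\xi_0|\le4$.\\

\noindent{\bf Part 2.} One step of the iteration. Let $I=[s_0,s_0+\rho)$ meet $S$, where $s_0\in[\frac12,2]$ and
\begin{equation}\label{range}
T(rR)^{-1/d}\le\rho\le T^{-1}.
\end{equation}
Divide $I$ into equal half-open intervals $I_1,\dots,I_K$. Let $\Delta'\subset\frac32\Delta$ be a cube, and let $\Delta''$ be the concentric cube whose side is larger by a suitable constant times $r/T$. We claim that
\begin{equation}\label{step}
\int_{\Delta'}Q_I\lesssim K^\ve\sum_l\int_{\Delta''}Q_{I_l}+\int_{\Delta''}G_I.
\end{equation}

By nondegeneracy and the smallness of $r$, the functions $u_i=\partial_s^i\Phi(c,s_0)/i!$, $0\le i\le d$, are bi-Lipschitz coordinates on $2\Delta$. The change of coordinates and its inverse have bounded derivatives of all positive orders. By Taylor's formula,
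$$\Phi=\sum_{i=0}^du_i(s-s_0)^i+(s-s_0)^{d+1}\Theta(u,s),$$
where all derivatives of $\Theta$ in $u$ are bounded. Freeze $u_0$, and tile the space of the remaining coordinates by boxes
$$u_i=u_i^*+\frac{v_i}{\xi_0R\rho^i}\quad(1\le i\le d),\qquad v\in\square=[-T,T]^d.$$
By \eqref{range}, we have $(R\rho^d)^{-1}\le rT^{-2}$, so the sides of these boxes are $O(r/T)$. Keep the boxes that meet the image of $\Delta'$. Their doubles have bounded overlap and lie in the image of $\Delta''$.

Fix such a box, and write $s=s_0+\rho y$. For $\xi$ in the support of $\widehat f$,
$$\xi R\Phi=v\cdot\Gamma(y)+\Big[\Big(\frac\xi{\xi_0}-1\Big)v\cdot\Gamma(y)+\xi R\rho^{d+1}\Theta\Big]+\text{(a term independent of $v$)}.$$
The first term in the bracket is linear in $v$, with gradient $O(1/T)$. The derivatives in $v$ of order $i\ge1$ of the second are
$$O\big(R\rho^{d+1}(R\rho^d)^{-i}\big)=O\big(\rho(R\rho^d)^{1-i}\big)=O(T^{-i}).$$
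By Fourier inversion, Lemma \ref{lemma local} therefore applies to $h_l=F_{I_l}$.

The same formula shows that $R\Phi$ varies by $O(T)$ on $2\square$. By (ii), each $G_{I_l}$ is comparable there to a constant $g_l$, and $G_I$ is comparable to $\sum_lg_l\gtrsim1$. Omitting the indices with $S\cap I_l=\emptyset$, H\"older's inequality gives
$$\Big(\sum_l\|F_{I_l}\|^2_{L^q(2\square)}\Big)^{q/2}\le\Big(\sum_lg_l\Big)^{q/2-1}\sum_l\frac{\|F_{I_l}\|^q_{L^q(2\square)}}{g_l^{q/2-1}}.$$
Together with Lemma \ref{lemma local}, this yields
$$\int_\square Q_I\,dv\lesssim K^\ve\sum_l\int_{2\square}Q_{I_l}\,dv+\int_{2\square}G_I\,dv.$$
Summing over the boxes and integrating in $u_0$ proves \eqref{step}.\\

\noindent{\bf Part 3.} Iteration. Use \eqref{crude} to pass from $[\frac12,2]$ to $O(T)$ intervals of length $1/T$. Then apply \eqref{step} for as long as \eqref{range} holds. There are at most $\log R/\log K=O_\ve(1)$ steps. Hence the cubes stay inside $\frac32\Delta$, and the accumulated factor is $O(R^\ve)$.

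Each final interval $I$ has length less than $T(rR)^{-1/d}$, so it contains $O(TW)$ points of $S$. By the Cauchy--Schwarz inequality, $|F_I|^2\lesssim TW\,G_I$, and so $Q_I\lesssim(TW)^{q/2}G_I$. In each generation the functions $G_I$ add up to $G_S$, and the proposition follows.
\end{proof}

\section{Proofs}\label{sec proofs}

Fix a $(\beta,\sigma)$-spread set $E$ and its weight $w$. Fix also a real number $k>1$, and $\gamma\ge0$ with $\beta+\gamma\le1$. Let $\eta>0$ be small. Constants in exponents $O(\eta)$ depend only on $k$ and $\sigma$. Let $V$ be a large power of two, and put
$$N=V^{k+\eta},\qquad b=k(\beta+\gamma),\qquad B=V^{b+2\eta}.$$
Call $X\in2^\Z$ \emph{admissible} if $N^{\sigma-1}V^{-\eta}\le X\le N^\gamma V^\eta$. There are $O(\log V)$ admissible numbers. For each of them $N^\beta\max\{1,X\}\le B$, and we write
\begin{equation}\label{j}
R=XV^k=V^j,\qquad\text{where}\quad k\sigma-2\eta\le j\le k+k\gamma+2\eta.
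\end{equation}

Consider the measures
$$\nu=\sum_{m\le N}w(m)\delta_m-1_{[0,N]}\,dx,\qquad\mu=\sum_{m\le N}w(m)\delta_m+dx,$$
so that $|\nu|\le\mu\le\nu+2\,dx$. Given a list $\y=(y_n)$ of $M\ge1$ points of $[0,N]$, let
$$\nu_\y=\sum_n\nu*\delta_{y_n},\qquad\mu_\y=\sum_n\mu*\delta_{y_n},\qquad Z_X=\nu_\y*\chi_X.$$
We first observe that
\begin{equation}\label{mass}
\|Z_X\|_\infty\le M\quad\Longrightarrow\quad\mu_\y*\kappa_{X'}\lesssim M\ \text{ for all }0<X'\le X.
\end{equation}
Indeed, take an integrable $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and with $\widehat\phi$ supported in $[-1,1]$. Then $\nu_\y*\phi_X=Z_X*\phi_X$, so $\mu_\y*\phi_X\lesssim M$. Thus intervals of length $1/X$ have $\mu_\y$-measure $O(M/X)$, which gives \eqref{mass}.

\begin{definition}
The list $\y$ is \emph{$X$-bad} if $\|Z_X\|_\infty\le M$ and $\|Z_{2X}-Z_X\|_\infty>MV^{-\eta}$.
\end{definition}

\begin{lemma}\label{lemma good}
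If $\y$ is not $X$-bad for any admissible $X$, then
\begin{equation}\label{count}
\nu_\y([t,t+\delta))=o(\delta M)\quad\text{as }V\to\infty,
\end{equation}
uniformly for $t\in\R$ and $N^{-\gamma}\le\delta\le1$.
\end{lemma}

\begin{proof}
By \eqref{weight}, the distribution function of $\nu$ is $O(N^{1-\sigma})$. Integration by parts gives $|\nu*\chi_X|\lesssim XN^{1-\sigma}$. Hence $|Z_X|\lesssim MV^{-\eta}$ for the smallest admissible $X$. By induction on $X$, we have $|Z_X|\lesssim MV^{-\eta}\log V$, and in particular $|Z_X|\le M$, for all admissible $X$.

Take the largest admissible $X$, and let $I=[t,t+\delta)$. We have
$$|1_I(x)-1_I*\chi_X(x)|\lesssim\kappa(X(x-t))+\kappa(X(x-t-\delta)).$$
So \eqref{mass} gives $\nu_\y(I)=\int_IZ_X+O(M/X)=o(\delta M)$.
\end{proof}

Now fix an admissible $X$ and an integer $2\le d\le\max\{2,k\}$. Put
$$L=R^\eta,\qquad f=\nu*(\chi_{2X}-\chi_X),\qquad g=BL\,\mu*\kappa_{X/L}.$$
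By \eqref{weight},
\begin{equation}\label{pointwise}
|f|+X^{-1}|f'|\lesssim\mu*\kappa_X\lesssim B.
\end{equation}
Since $\kappa_X\le L\kappa_{X/L}$, it follows that $|f|^2\lesssim g$. Also $g\ge1$, the function $\widehat f$ is supported in $\{X\le|\xi|\le4X\}$, and $\|\widehat f\|_1\lesssim NX$. In view of \eqref{peetre}, the functions $f(\cdot/X)$ and $g(\cdot/X)$ satisfy (i) and (ii) of \S\ref{sec families} with $\ve=\eta$. From now on $Q^*$ is formed with these two functions. Define also
$$Q(t,\y)=\Big|\sum_nf(t-y_n)\Big|^q\Big(\sum_ng(t-y_n)\Big)^{1-q/2}.$$
The next two lemmas are the two sides of a double counting argument.

\begin{lemma}\label{lemma lower}
If $\y$ is $X$-bad and $|y_n'-y_n|\le V^{-2\eta}/X$ for all $n$, then
$$\frac1N\int_{-2N}^{4N}Q(t,\y')\,dt\gtrsim V^{-O(\eta)}\,\frac{BM}R\Big(\frac MB\Big)^{q/2}.$$
\end{lemma}

\begin{proof}
Choose $t_0$ with $|\sum_nf(t_0-y_n)|>MV^{-\eta}$. The measure $\nu_\y$ is supported in $[0,2N]$, the function $\chi$ decays rapidly, and $XN$ is at least a fixed positive power of $V$. Therefore $t_0\in[-N,3N]$.

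Let $|t-t_0|\le V^{-2\eta}/X$. By \eqref{peetre}, \eqref{mass} and \eqref{pointwise},
$$\sum_n|f(t-y_n')-f(t_0-y_n)|\lesssim MV^{-2\eta},\qquad\sum_ng(t-y_n')\lesssim BLM.$$
Thus $Q(t,\y')\gtrsim(MV^{-\eta})^q(BLM)^{1-q/2}$. Integrate over these $t$ and use $XN=RV^\eta$.
\end{proof}

\begin{lemma}\label{lemma upper}
Let $\Omega'\subset\R^d$ be a box with sides $\ell_1,\dots,\ell_d$, and let $\Pi=[-2V^\eta,4V^\eta]\times\Omega'$. Let $0<r\le1$, and suppose that $\Phi(\tau,c',s)=\tau-\varphi(c',s)$ is nondegenerate on the box obtained by moving each face of $\Pi$ outwards by $2r$. If $S\subset V^{-1}\Z\cap[\frac12,2]$ and $|S|\lesssim M$, then
$$\frac1{\vol\Pi}\int_\Pi Q^*\lesssim V^{O(\eta)}BM\,W^{q/2}\prod_{i=1}^d\max\Big\{1,\frac r{\ell_i}\Big\},\qquad W=1+V(rR)^{-1/d}.$$
\end{lemma}

\begin{proof}
Cover $\Pi$ by grid cubes of side $r$ and apply Proposition \ref{prop main} to each. The doubled cubes have bounded overlap and lie in the enlarged box, whose volume is $\lesssim\vol\Pi\cdot\prod_i\max\{1,r/\ell_i\}$. By \eqref{weight}, the mean of $g$ over any interval of length at least $N$ is $O(BL)$. Now $G_S=\sum_{s\in S}g(V^k\Phi)$, and $V^k\tau$ runs through such an interval. So the mean of $G_S$ over the enlarged box is $O(BLM)$.
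\end{proof}

\subsection{Bad polynomials}

Let $k\ge2$ be an integer. Up to an additive constant, a polynomial of degree $k$ with positive leading coefficient has a unique expression
\begin{equation}\label{coordinates}
P(n)=a_0(n+\zeta)^k+\sum_{i=2}^{k-1}a_i(n+\zeta)^{k-i},\qquad a_0>0.
\end{equation}
The map $(a_0,\zeta,a_2,\dots,a_{k-1})\mapsto(\la_1,\dots,\la_k)$ is a diffeomorphism onto $\{\la_k>0\}$. So it suffices to fix $H\ge2$ and work in the box $\Omega$ given by
$$H^{-1}\le a_0\le H,\qquad|\zeta|\le H,\qquad|a_i|\le H.$$
Given $A\subset\N$, let $\y$ be the list of the values \eqref{coordinates} at $n\in A\cap(V,2V]$. These lie in $[0,N]$ when $V$ is large. Let $\Omega_X\subset\Omega$ be the set of parameters for which $\y$ is $X$-bad.

\begin{lemma}\label{lemma bad}
There is $r_0=r_0(k,H)\in(0,1)$ such that, for $2\le d\le k$ and $0<r\le r_0$,
$$\vol\Omega_X\lesssim V^{O(\eta)}R\Big(\frac{BW}M\Big)^{q/2}\prod_{i=1}^{d-1}\max\{1,rV^i\},$$
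where $W=1+V(rR)^{-1/d}$. If $A=\N$, the factor with $i=1$ can be omitted.
\end{lemma}

\begin{proof}
Put $s=n/V$, $z=\zeta/V$, $\tau=t/V^k$ and $\tilde a_i=a_i/V^i$. Then $t-P(n)=V^k\Phi$, where
$$\Phi=\tau-a_0(s+z)^k-\sum_{i=2}^{k-1}\tilde a_i(s+z)^{k-i}.$$
Freeze the $\tilde a_i$ with $i\ge d$, and regard $\Phi$ as a family in the $d+1$ variables $\tau,a_0,z,\tilde a_2,\dots,\tilde a_{d-1}$. When all the $\tilde a_i$ vanish, its partial derivatives in these variables are nonzero multiples of the powers of $s+z$ with exponents $0,k,k-1,\dots,k-d+1$. These exponents are distinct, so the Wronskian is nonzero for $s+z>0$. By compactness, $\Phi$ is nondegenerate, uniformly in the frozen variables, when $\frac1{2H}\le a_0\le2H$, $|z|\le\frac13$ and the $\tilde a_i$ are small. This determines $r_0$.

The variables $a_0$, $z$, $\tilde a_i$ range over intervals of lengths comparable to $1$, $V^{-1}$, $V^{-i}$. Apply Lemma \ref{lemma upper} with $S=V^{-1}(A\cap(V,2V])$, and average over the frozen variables. We obtain
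\begin{equation}\label{average}
\frac1N\int_\Omega\int_{-2N}^{4N}Q(t,\y)\lesssim V^{O(\eta)}BM\,W^{q/2}\prod_{i=1}^{d-1}\max\{1,rV^i\}.
\end{equation}
Comparison with Lemma \ref{lemma lower} proves the first statement.

Now let $A=\N$, so that $M=V$, and take instead $S=V^{-1}\Z\cap[\frac12,2]$. Let $0\le h<V/4$ be an integer. The expression \eqref{coordinates} is unchanged when $(n,\zeta)$ is replaced by $(n-h,\zeta+h)$, and the numbers $(n-h)/V$ with $V<n\le2V$ are consecutive points of $S$. Therefore
\begin{equation}\label{shift}
Q(t,\y)\le Q^*\Big(\tau,a_0,\frac{\zeta+h}V,\tilde a_2,\dots,\tilde a_{d-1}\Big).
\end{equation}
Average over $h$ and $\zeta$. The resulting distribution of $z=(\zeta+h)/V$ has bounded density and is supported in $[-\frac3{10},\frac3{10}]$. We may thus apply Lemma \ref{lemma upper} with this interval as the range of $z$, which removes the factor with $i=1$ from \eqref{average}.
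\end{proof}

Suppose that, for some $c>0$,
\begin{equation}\label{goal}
\vol\Omega_X\lesssim V^{-c}\quad\text{for all admissible }X.
\end{equation}
By the Borel--Cantelli lemma and Lemma \ref{lemma good}, almost every $P$ then satisfies \eqref{count} as $V\to\infty$ through the powers of two. Because \eqref{count} is uniform in $t$, it remains true when any constant is added to $P$.

Given a large $t$, take the largest $V$ with $P(2V)\le t$, and let $\delta=t^{-\gamma}$. Then $t+1\le N$ and $0\le y_n\le t$, so the continuous part of $\nu_\y$ gives mass $-\delta M$ to $[t,t+\delta)$. By \eqref{count}, $\nu_\y$ has an atom in this interval, and its atoms belong to $E+P(A)$. Thus Theorems \ref{thm main} and \ref{thm sharp} both follow from \eqref{goal}.

\subsection{Proof of Theorem \ref{thm main}}

Here $A=\N$, $M=V$ and $b<\sigma/(3k^2)$. Since $q/2\le\frac34k^2$, we have $B^{q/2}\le V^{\sigma/4+O(\eta)}$. By Lemma \ref{lemma bad}, it suffices to choose $d$ and $r$ so that
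$$\Xi:=R\Big(\frac WV\Big)^{q/2}\prod_{i=2}^{d-1}\max\{1,rV^i\}\lesssim V^{-\sigma/2}.$$
By \eqref{j}, we have $\sigma\le j<k+\frac12$ when $\eta$ is small. There are three cases.\\

\noindent{\bf Case 1.} $j\le\frac52$: take $d=2$ and $r=r_0$. The product is empty, and
$$\Xi\lesssim R(V^{-1}+R^{-1/2})^3\lesssim V^{j-3}+V^{-j/2}\lesssim V^{-\sigma/2}.$$

\noindent{\bf Case 2.} $\frac52<j<3$: then $k\ge3$. Take $d=3$ and $r=r_0$, so that
$$\Xi\lesssim R\,(R^{-1/3})^6\,V^2=V^{2-j}\le V^{-1/2}.$$

\noindent{\bf Case 3.} $j\ge3$: take $d=\lfloor j\rfloor\le k$ and $r=r_0V^{d-j}$. Then $W\lesssim1$, and $\Xi$ is at most a constant times $V$ raised to the power
$$j-\frac{d(d+1)}2+\sum_{i=2}^{d-1}(d-j+i)=-1-(d-3)(j-d)\le-1.$$

In all cases $\vol\Omega_X\lesssim V^{-\sigma/4+O(\eta)}$, which gives \eqref{goal} for small $\eta$.\qed

\subsection{Proof of Theorem \ref{thm primes}}

Let $E$ be the primes, with $\sigma=\frac25$, $\gamma=0$ and $\beta$ small. We have just shown that almost every $P$ satisfies \eqref{count}. Apply it with $t=u$ and $\delta=1$. If $V\ge u^{1/k}/\log^2u$, then $N\ge u+1$ for large $u$, and so
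$$\sum_{V<n\le2V}w(u-\lfloor P(n)\rfloor)=|\{V<n\le2V:P(n)\le u\}|+o(V).$$
Sum over the powers of two with $u^{1/k}/\log^2u\le V\lesssim u^{1/k}$. The smaller $n$ contribute $O(u^{1/k}/\log u)$, because $w(p)\lesssim\log p$. Hence
$$\sum_{n\in\N}w(u-\lfloor P(n)\rfloor)=(1+o(1))(u/\la_k)^{1/k}.$$
Only $O(u^{1/k}/\log^2u)$ values of $n$ satisfy $0<u-\lfloor P(n)\rfloor\le u/\log^2u$. By Example 1, every other nonzero term equals $(1+o(1))\log u$. The asymptotic formula follows.\qed

\subsection{Proof of Theorem \ref{thm sharp}}

Here $M\gtrsim V^\alpha$, and the hypothesis reads $(\alpha-b)(k\sigma-2)>8$. In particular $b<\alpha\le1$. Take $d=\lfloor j/2\rfloor$ and $r=r_0V^{d-j}$. For small $\eta$, \eqref{j} gives $4<\frac{k\sigma}2-1\le d\le k$.

We have $W\lesssim1$ and $r\le V^{-d}$, so the product in Lemma \ref{lemma bad} equals one. Since $j<2(d+1)$, that lemma bounds $\vol\Omega_X$ by a constant times $V$ raised to the power
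$$j-(\alpha-b)\frac{d(d+1)}2+O(\eta)\le(d+1)\Big(2-\frac{(\alpha-b)(k\sigma-2)}4\Big)+O(\eta).$$
For small $\eta$ this is negative, uniformly in $X$, and \eqref{goal} follows.\qed

\subsection{Proof of Theorem \ref{thm dilation}}

Let $k=\theta\in(1,2]$, $\gamma=0$ and $\la\in[H^{-1},H]$. Let $y_n=\la n^\theta$ for $V<n\le2V$, so that $M=V$. Take $d=2$, $S=V^{-1}\Z\cap[\frac12,2]$, a small constant $r$, and
$$\Phi=\tau-\la(s+z)^\theta,\qquad\Pi=[-2V^\eta,4V^\eta]\times[H^{-1},H]\times[0,\tfrac14].$$
The family is nondegenerate in $(\tau,\la,z)$ because $0,\theta,\theta-1$ are distinct. By Lemma \ref{lemma upper}, the mean of $Q^*$ on $\Pi$ is $\lesssim V^{1+O(\eta)}BW^3$, where $W\lesssim1+VR^{-1/2}$.

The translation $\zeta$ is no longer a parameter, so we introduce it as a perturbation. Let $\y^\zeta=(\la(n+\zeta)^\theta)_{V<n\le2V}$. For $0<\zeta_0\le1$, the numbers $(\zeta+h)/V$ with $0\le\zeta<\zeta_0$ and integer $0\le h<V/4$ form disjoint intervals of total length $\zeta_0/4$. As in \eqref{shift}, we obtain
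\begin{equation}\label{one}
\frac1N\int_0^{\zeta_0}\int_{1/H}^H\int_{-2N}^{4N}Q(t,\y^\zeta)\,dt\,d\la\,d\zeta\lesssim V^{1+O(\eta)}BW^3.
\end{equation}
Choose $\zeta_0=\min\{1,V^{1-3\eta}/R\}$. Then $|y_n^\zeta-y_n|\lesssim V^{-3\eta}/X$, so Lemma \ref{lemma lower} applies to $\y'=\y^\zeta$. For $R\le V^2$, it follows that
\begin{equation}\label{one bad}
\begin{aligned}
\vol\{\la\in[H^{-1},H]:\y\text{ is $X$-bad}\}&\lesssim V^{O(\eta)}\frac R{\zeta_0}\Big(\frac{BW}V\Big)^3\\
&\lesssim V^{O(\eta)}B^3\Big(\frac1{R^{1/2}}+\frac{R^{1/2}}V\Big).
\end{aligned}
\end{equation}

\noindent{\bf Part 1.} $\theta<2$: by \eqref{j}, we have $R\le V^2$ when $\eta$ is small. The right side of \eqref{one bad} is at most a constant times $V$ raised to the power $6\beta-\frac12\min\{\sigma,2-\theta\}+O(\eta)$, which is negative. The argument following \eqref{goal} proves (a).\\

\noindent{\bf Part 2.} $\theta=2$: fix $0<\ve<\sigma$, and take $\beta=\eta$ much smaller than $\ve$, so that $B=V^{4\eta}$. For $X\le V^{-\ve}$, the right side of \eqref{one bad} is $O(V^{-\ve/4})$. Let $X_1$ be the first admissible number above $V^{-\ve}$. By the Borel--Cantelli lemma and the induction in Lemma \ref{lemma good}, almost every $\la$ satisfies
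\begin{equation}\label{low}
\|Z_{X_1}\|_\infty=o(V).
\end{equation}

For admissible $X\ge X_1$, let
$$\mathcal T_X(\la)=\{t\in[0,N]:|Z_{2X}(t)-Z_X(t)|>V^{1-\eta}\}.$$
Both $g$ and $|f'|$ are now bounded by $V^{O(\eta)}$. Take $\zeta_0=V^{-1-C\eta}$, with $C$ a large absolute constant. Then $Q(t,\y^\zeta)\ge V^{4-O(\eta)}$ for $t\in\mathcal T_X(\la)$ and $0\le\zeta\le\zeta_0$. Since $W\lesssim V^{\ve/2}$ and $N=V^{2+\eta}$, inequality \eqref{one} gives
$$\int_{1/H}^H\vol\mathcal T_X(\la)\,d\la\lesssim V^{3\ve/2+O(\eta)}.$$
Let $\mathcal T(\la)$ be the union of the sets $\mathcal T_X(\la)$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\la$ satisfies $\vol\mathcal T(\la)\le V^{2\ve}$ for all large $V$.

Suppose that the integer $u\in[4HV^2,16HV^2]$ has no representation. Then $\nu_\y=-V\,dx$ on $[u,u+1)$. The largest admissible $X$ is comparable to $V^\eta$. For this $X$, the rapid decay of $\chi$ gives $Z_X=-V+o(V)$ on $[u+\frac13,u+\frac23]$. By \eqref{low}, this interval is contained in $\mathcal T(\la)$. So there are at most $3V^{2\ve}$ such integers $u$. Summing over $V$, and letting $\ve$ run through a sequence tending to zero, proves (b).\qed

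\section{Concluding remarks}\label{sec final}

We have not proved that every large integer is $p+\lfloor\la n^2\rfloor$ for almost every $\la>0$. The bound \eqref{one bad} becomes trivial exactly at $R=V^2$. Counting bad pairs $(\la,u)$ more efficiently cannot help for general $E$: when $E=2\N$, the single parameter $\la=2$ already produces about $V^2$ of them. One would have to show that the bad pairs involve few distinct values of $\la$.

It is natural to ask whether the term $8/(k(k\sigma-2))$ in Theorem \ref{thm sharp} can be removed, and whether Theorem \ref{thm main} holds whenever $\beta+\gamma<1/k$. Marstrand's condition would then be the exact threshold for covering all large integers.

Finally, the method gives no information on a specific polynomial. By Example 3, progress on the Hardy--Littlewood conjecture itself must use more about the primes than the fact that they are spread.

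\begin{thebibliography}{99}

\bibitem{BHS} D. Beltran, J. Hickman and C. D. Sogge, \emph{Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds}, Anal. PDE \textbf{13} (2020).

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. \textbf{184} (2016).

\bibitem{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine inequalities of additive type}, Adv. Math. \textbf{229} (2012).

\bibitem{BPP} R. Br\"unner, A. Perelli and J. Pintz, \emph{The exceptional set for the sum of a prime and a square}, Acta Math. Hungar. \textbf{53} (1989).

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{Note on a result in the additive theory of numbers}, Proc. London Math. Soc. \textbf{43} (1937).

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. \textbf{12} (2024).

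\bibitem{Gl} D. Glasscock, \emph{Marstrand-type theorems for the counting and mass dimensions in $\Z^d$}, Combin. Probab. Comput. \textbf{25} (2016).

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021).

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020).

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio numerorum' III}, Acta Math. \textbf{44} (1923).

\bibitem{Hu} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972).

\bibitem{LP} H. Li and H. Pan, \emph{Primes in the form $\lfloor\alpha p+\beta\rfloor$}, arXiv:0803.1740.

\bibitem{LM} Y. Lima and C. G. Moreira, \emph{A Marstrand theorem for subsets of integers}, Combin. Probab. Comput. \textbf{23} (2014).

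\bibitem{Ma} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. \textbf{4} (1954).

\bibitem{PW} S. T. Parsell and T. D. Wooley, \emph{Exceptional sets for Diophantine inequalities}, arXiv:1209.2740.

\bibitem{PSch} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000).

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007).

\bibitem{Wo} T. D. Wooley, \emph{Perturbations of Weyl sums}, Int. Math. Res. Not. (2016).

\bibitem{Za} A. Zaccagnini, \emph{On the exceptional set for the sum of a prime and a $k$-th power}, Mathematika \textbf{39} (1992).

\end{thebibliography}

\end{document}
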